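\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\RR{{\mathbb R}}
\def\BB{{\mathbb B}}
\def\cE{{\mathcal E}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\dist}{dist}

\title{\bf A short proof of the local Fatou and area theorems for harmonic functions associated with root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $u$ be harmonic in the upper half-space for the Dunkl Laplacian of a finite reflection group $G$. Jiu and Li compared three properties of $u$ at almost every point of a $G$-invariant boundary set: non-tangential convergence, non-tangential boundedness, and finiteness of an area integral defined by the Dunkl translation. They proved that the first two are equivalent and imply the third, and they obtained the converse when $u$ is $G$-invariant or $G=Z_2^d$. We give a short proof that all three are equivalent for every $G$ and every $u$. After an elementary comparison with ordinary cone integrals, the proof consists of an integration by parts and a dyadic stopping time. It uses neither Poisson integrals nor a maximum principle, and it does not assume the classical case.

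\vskip .1in
\noindent{\bf 2020 MS Classification:} 31B25 (Primary), 42B25, 51F15 (Secondary)
\end{abstract}

\section{Introduction and main results}

{\bf 1.1.}\quad For an ordinary harmonic function in a half-space, three boundary sets agree up to null sets: the set where it converges non-tangentially, the set where it is non-tangentially bounded, and the set where Lusin's area integral is finite. In the plane this is due to Privalov \cite{Pr}, Marcinkiewicz and Zygmund \cite{MZ} and Spencer \cite{Sp}. In higher dimensions it is due to Calder\'on \cite{Ca1,Ca2} and Stein \cite{St1}; see \cite[Chapter VII]{St2}.

Jiu and Li \cite{JL} carried these theorems over to the Dunkl Laplacian by building a Dunkl counterpart of each step in \cite{St2}. Their version of the Spencer--Stein theorem requires an invariant function or the group $Z_2^d$. More recently, Chen, Han, Han, Li and Wu \cite{CHHLW} studied the passage from non-tangential bounds to area integrals, both quantitatively and on sets that are not invariant. Here we prove the theorems of Jiu and Li by a shorter route, on which their restriction does not arise.

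\vskip .15in
{\bf 1.2.}\quad Fix a root system $R\subset\RR^d$ whose roots have length $\sqrt2$, and a positive subsystem $R_+$. The reflections $\sigma_\alpha(x)=x-\langle\alpha,x\rangle\alpha$ generate a finite group $G$. For a $G$-invariant function $\kappa:R\to[0,\infty)$ put
\[
|\kappa|=\sum_{\alpha\in R_+}\kappa(\alpha),\qquad
W_\kappa(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2\kappa(\alpha)},\qquad
d\omega_\kappa=W_\kappa\,dx .
\]
On $\RR^{d+1}_+=\RR^d\times(0,\infty)$ we write $(\sigma u)(x,y)=u(\sigma(x),y)$. The symbols $\nabla$ and $\Delta$ denote the Euclidean gradient and Laplacian in all $d+1$ variables, and $\partial_\alpha=\sum_{j=1}^d\alpha_j\partial_j$. The Dunkl operators \cite{Du} are
$D_j=\partial_j+\sum_{\alpha\in R_+}\kappa(\alpha)\alpha_j\langle\alpha,x\rangle^{-1}(1-\sigma_\alpha)$.
The operator $\Delta_\kappa=\partial_y^2+\sum_jD_j^2$ commutes with $G$ and is given by
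\begin{equation}\label{lap}
\Delta_\kappa u=\Delta u+2\sum_{\alpha\in R_+}\kappa(\alpha)
\left(\frac{\partial_\alpha u}{\langle\alpha,x\rangle}-\frac{u-\sigma_\alpha u}{\langle\alpha,x\rangle^2}\right).
\end{equation}
A real $C^2$ solution of $\Delta_\kappa u=0$ in $\RR^{d+1}_+$ is called $\kappa$-harmonic. Such functions are smooth (see \cite[Section 3]{Ha}).

\vskip .15in
{\bf 1.3. Main results.}\quad For $a,h>0$ let $\Gamma_a(x)=\{(t,y):|t-x|<ay\}$ and $\Gamma_a^h(x)=\Gamma_a(x)\cap\{y<h\}$.

\begin{definition}
A function on $\RR^{d+1}_+$ has a non-tangential limit at $x\in\RR^d$ if, for every $a$, it converges as $(t,y)\to(x,0)$ within $\Gamma_a(x)$. It is non-tangentially bounded at $x$ if it is bounded on some $\Gamma_a^h(x)$.
\end{definition}

The area integral of \cite{JL} is defined by
\begin{equation}\label{S}
(S_{a,h}u)(x)^2=\int_0^h\left(\int_{|t|<ay}[\tau_x(\Delta_\kappa u^2)](t,y)\,d\omega_\kappa(t)\right)y^{1-d-2|\kappa|}\,dy ,
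\end{equation}
where the generalized translation $\tau_x$ (Section 2) acts in $t$. For $\kappa$-harmonic $u$ the inner integral is nonnegative and nondecreasing in $a$, by (\ref{kernel}) and (\ref{carre}) below.

In the next three statements $G$ and $\kappa\ge0$ are arbitrary, $u$ is $\kappa$-harmonic in $\RR^{d+1}_+$, and $E\subset\RR^d$ is measurable and $G$-invariant.

\begin{theorem}\label{thmA}
If $u$ is non-tangentially bounded at almost every $x\in E$, then for almost every $x\in E$ one has $(S_{a,h}u)(x)<\infty$ for all $a,h>0$.
\end{theorem}

\begin{theorem}\label{thmB}
If for almost every $x\in E$ there are $a,h>0$ with $(S_{a,h}u)(x)<\infty$, then $u$ has a finite non-tangential limit at almost every $x\in E$.
\end{theorem}

A function with a finite non-tangential limit at $x$ is non-tangentially bounded at $x$. So the two theorems close a cycle of implications.

\begin{corollary}\label{cor}
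The following are equivalent:

{\rm(i)} $u$ has a finite non-tangential limit at almost every point of $E$;

{\rm(ii)} $u$ is non-tangentially bounded at almost every point of $E$;

{\rm(iii)} at almost every point of $E$, $S_{a,h}u$ is finite for some $a,h>0$.

\noindent In {\rm(iii)} one may replace ``some'' by ``all''.
\end{corollary}

{\bf 1.4. Remarks.}\quad (a) Corollary \ref{cor} contains all the theorems and corollaries of \cite[Section 1.3]{JL}. There, (iii)$\Rightarrow$(ii) is proved when $u$ is $G$-invariant or $G=Z_2^d$. We know of no earlier proof of the general case.

(b) Two observations shorten the proof. First, the reflecting hyperplanes form a null set, so constants may depend on the distance to them. Away from these hyperplanes the functions $\sigma u$ solve an elliptic system with principal part $\Delta$. This gives a pointwise bound for the ordinary gradient (Proposition \ref{submean}), the lack of which causes the restriction in \cite{JL}. The price is that the method gives no global norm inequalities. Second, one can go from (iii) directly to (i), so the local Fatou theorem (ii)$\Rightarrow$(i) needs no separate proof.

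(c) Several tools of \cite{JL} are therefore not needed: the Dunkl--Poisson kernel with its two-sided bounds and its Fatou theorem, the maximum principle, generalized spherical means, smooth approximating domains, weak compactness, the lower bound of \cite{JL0} for the intertwining measures, and the explicit computations for $Z_2^d$. From Dunkl theory we quote only the facts in Section 1.2 and those preceding Proposition \ref{H}. They serve to define (\ref{S}) and to write it as an integral against a positive kernel.

(d) The techniques have the following sources. Green's formula for the pair $u^2$, $y$ and the density argument of Proposition \ref{aperture} are those of Calder\'on and Stein. The sum of squares over a $G$-orbit appears in \cite{ADH,JL}, and the reflected values are treated as one vector on a chamber in \cite{CHHLW}. Section 4 is a Caccioppoli estimate; cut-offs replace approximating surfaces in \cite{Me} and, in the Dunkl setting, in \cite{CHHLW}. Lemma \ref{stop} is a good-$\lambda$ inequality in the manner of Burkholder and Gundy \cite{BG}, and its proof imitates that of Kolmogorov's maximal inequality. See \cite{GKLN} for related inequalities for non-harmonic functions, and \cite{Ll} for dyadic methods in boundary behaviour.

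\vskip .1in
Section 2 describes the kernel behind (\ref{S}), and Section 3 reduces matters to Euclidean estimates. Theorems \ref{thmA} and \ref{thmB} are proved in Sections 4 and 5.

We write $\BB(x,r)$ for an open Euclidean ball, $\chi_F$ for an indicator function, $|F|$ for Lebesgue measure, and $|F|_\kappa=\omega_\kappa(F)$. The union of the hyperplanes $\alpha^\perp$ is denoted by $\cW$. The letter $c$ stands for a positive constant that may change from line to line, and $X\asymp Y$ means $X/c\le Y\le cX$.

\section{Some facts on the generalized translation}

Dunkl's intertwining operator $V_\kappa$ is the linear map of polynomials that fixes $1$, preserves the degree of homogeneity, and satisfies $D_jV_\kappa=V_\kappa\partial_j$. By \cite{Ro1}, $V_\kappa f(t)=\int f\,d\mu_t$, where $\mu_t$ is a probability measure on the convex hull of the orbit $Gt$. The operator extends to a bijection of $C^\infty(\RR^d)$, and the translation is defined on this space by (see \cite{Tr})
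\[
(\tau_xf)(t)=\iint (V_\kappa^{-1}f)(\xi+\zeta)\,d\mu_x(\xi)\,d\mu_t(\zeta).
\]
Thus $\tau_x1=1$. Since $V_\kappa$ commutes with $f\mapsto f(-\,\cdot)$, the function $(\tau_{-x}g)(t)$ is symmetric in $x$ and $t$ when $g$ is even. We use three known properties.

\begin{itemize}
\item[(T1)] (\cite{Tr}) For $f\in C^\infty(\RR^d)$, $(\tau_xf)(t)$ is smooth in $(x,t)$. It vanishes if $f=0$ near the closed ball of radius $|x|+|t|$ about $0$.
\item[(T2)] (\cite{TX}) For $f,g\in C_c^\infty(\RR^d)$, $\int(\tau_xf)\,g\,d\omega_\kappa=\int f\,(\tau_{-x}g)\,d\omega_\kappa$.
\item[(T3)] (\cite[Theorem 5.1 and its proof]{Ro2}) If $g(t)=g_0(|t|)$ is smooth, then
\[
(\tau_{-x}g)(t)=\int g_0(A(x,t,\xi))\,d\mu_t(\xi),\qquad
A(x,t,\xi)=\sqrt{|x|^2+|t|^2-2\langle x,\xi\rangle}.
\]
\end{itemize}

For $r>0$ put
\[
H_r(x,t)=\mu_t\{\xi:\ A(x,t,\xi)<r\}.
\]
Apart from the strict inequality, this is the harmonic kernel of Gallardo and Rejeb \cite{GR}. The next proposition is essentially theirs, and we include its proof.

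\begin{proposition}\label{H}
{\rm(i)} $H_r(x,t)=0$ unless $t\in\bigcup_{\sigma\in G}\BB(\sigma(x),r)$.

{\rm(ii)} $H_r(x,t)\le H_{r+s}(x',t)$ whenever $|x-x'|\le s$.

{\rm(iii)} For $f\in C^\infty(\RR^d)$,
\begin{equation}\label{kernel}
\int_{\BB(0,r)}\tau_xf\,d\omega_\kappa=\int_{\RR^d} f(t)H_r(x,t)\,d\omega_\kappa(t).
\end{equation}

{\rm(iv)} $\int_{\RR^d} H_r(x,t)\,d\omega_\kappa(x)=|\BB(0,r)|_\kappa=c\,r^{d+2|\kappa|}$ for every $t$.
\end{proposition}

\begin{proof}
The function $A^2$ is affine in $\xi$ and equals $|x-\sigma(t)|^2$ at $\xi=\sigma(t)$. Hence $A\ge\min_\sigma|x-\sigma(t)|$ on the support of $\mu_t$, which gives (i). On that support $|\xi|\le|t|$, so $A=(|x-\xi|^2+|t|^2-|\xi|^2)^{1/2}$ is $1$-Lipschitz in $x$. This gives (ii).

In (iii) we may assume that $f$ has compact support, by (T1) and (i). Take smooth radial functions $g_n\ge0$ increasing to $\chi_{\BB(0,r)}$. By (T3), $(\tau_{-x}g_n)(t)$ increases to $H_r(x,t)$, so (\ref{kernel}) follows from (T2). The same limit shows that $H_r$ is symmetric. Hence (iv) is the case $f=1$ of (\ref{kernel}).
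\end{proof}

\section{Three elementary propositions}

From now on $u$ is $\kappa$-harmonic in $\RR^{d+1}_+$. For $x\notin\cW$ put $q_\alpha v=\sqrt{\kappa(\alpha)}\,(v-\sigma_\alpha v)/\langle\alpha,x\rangle$. If $v$ is $\kappa$-harmonic, then (\ref{lap}) gives
\begin{equation}\label{carre}
\Delta_\kappa v^2=\Delta_\kappa v^2-2v\Delta_\kappa v=2|\nabla v|^2+2\sum_{\alpha\in R_+}(q_\alpha v)^2 .
\end{equation}
We work with the smooth nonnegative functions
\[
U=\sum_{\sigma\in G}(\sigma u)^2,\qquad \cE=\Delta_\kappa U=\sum_{\sigma\in G}\sigma(\Delta_\kappa u^2).
\]
As $U$ is $G$-invariant, the difference terms in (\ref{lap}) vanish for it. Together with (\ref{carre}) and the Cauchy--Schwarz inequality, this shows that off $\cW$
\begin{equation}\label{div}
W_\kappa\,\cE=\operatorname{div}(W_\kappa\nabla U),\qquad |\nabla U|^2\le 2U\cE .
\end{equation}
Our substitute for the area integral is the ordinary cone integral
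\[
I_{a,h}(x)=\iint_{\Gamma_a^h(x)}\cE(t,y)\,y^{1-d}\,dt\,dy .
\]
Here and in (\ref{S}) the integral in $t$ is continuous in $y>0$. So the finiteness of $I_{a,h}(x)$ or of $(S_{a,h}u)(x)$ does not depend on $h$.

\begin{proposition}\label{compare}
If $2ah<\dist(x,\cW)$, then, with $c$ depending on $x$, $a$ and $h$,
\[
c^{-1}(S_{a,h}u)(x)^2\le I_{a,h}(x)\le c\sum_{\sigma\in G}(S_{3a,h}u)(\sigma(x))^2 .
\]
\end{proposition}

\begin{proof}
Let $0<r<ah$. By Proposition \ref{H}(ii) and (iv),
\[
|\BB(x,r)|_\kappa\,H_r(x,t)\le\int H_{2r}(x',t)\,d\omega_\kappa(x')=|\BB(0,2r)|_\kappa .
\]
If $t\in\bigcup_\sigma\BB(\sigma(x),r)$, then $H_r(\cdot,t)$ vanishes outside $\bigcup_\sigma\BB(\sigma(x),2r)$ by (i). For such $t$, (iv) and (ii) give
\[
|\BB(0,r)|_\kappa=\int H_r(x',t)\,d\omega_\kappa(x')\le|\BB(x,2r)|_\kappa\sum_\sigma H_{3r}(\sigma(x),t).
\]
Since $W_\kappa\asymp1$ on $\BB(x,2ah)$, these two bounds and (i) yield, for all $t$,
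\[
c^{-1}H_r(x,t)\le r^{2|\kappa|}\sum_\sigma\chi_{\BB(\sigma(x),r)}(t)\le c\sum_\sigma H_{3r}(\sigma(x),t).
\]
Put $r=ay$, multiply by $(\Delta_\kappa u^2)(t,y)\,y^{1-d-2|\kappa|}$, and integrate against $d\omega_\kappa(t)\,dy$ over $0<y<h$. By (\ref{kernel}) the outer terms give the area integrals. The middle term gives $a^{2|\kappa|}\iint_{\Gamma_a^h(x)}\cE\,y^{1-d}\,d\omega_\kappa\,dy\asymp I_{a,h}(x)$.
\end{proof}

We shall use the following case of Fubini's theorem. For measurable $F\subset\RR^d$ and $\Omega\subset\RR^{d+1}_+$,
\begin{equation}\label{fubini}
\int_F\Big(\iint_{\Gamma_a(x)\cap\Omega}\cE\,y^{1-d}\,dt\,dy\Big)dx
=\iint_\Omega\frac{|F\cap\BB(t,ay)|}{y^d}\;y\,\cE\,dt\,dy .
\end{equation}

\begin{proposition}\label{aperture}
For almost every $x\in\RR^d$, if $I_{a,h}(x)$ is finite for some $a,h>0$, then it is finite for all $a,h>0$.
\end{proposition}

\begin{proof}
It suffices to fix positive integers $N$ and $b$, and to show that $I_{b,1}<\infty$ almost everywhere on $F=\{x:|x|\le N,\ I_{1/N,1}(x)\le N\}$. Let
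\[
\Omega=\{(t,y):\ 0<y<1,\ |F\cap\BB(t,y/N)|>\tfrac12|\BB(t,y/N)|\}.
\]
By (\ref{fubini}) with $a=1/N$, we have $\iint_\Omega y\,\cE\le cN|F|<\infty$. By (\ref{fubini}) with $a=b$, it follows that $\iint_{\Gamma_b(x)\cap\Omega}\cE\,y^{1-d}<\infty$ for almost every $x\in F$. If $x$ is a point of density of $F$ and $(t,y)\in\Gamma_b(x)$, then
\[
|\BB(t,y/N)\setminus F|\le|\BB(x,(b+1)y)\setminus F|=o(y^d)\qquad(y\to0).
\]
Hence $\Gamma_b^h(x)\subset\Omega$ for small $h$, and the assertion follows.
\end{proof}

\begin{proposition}\label{submean}
Let $K\subset\RR^d\setminus\cW$ be compact. If $r\le1$ and $\overline{\BB(z,r)}\subset K\times(0,\infty)$, then
\[
\big(|\nabla u(z)|+|\Delta u(z)|\big)^2\le\frac{c}{r^{d+1}}\iint_{\BB(z,r)}\cE\,dt\,dy ,
\]
where $c$ is independent of $z$ and $r$.
\end{proposition}

\begin{proof}
Let $Z$ be the vector whose entries are the first partial derivatives of $v$ and the functions $q_\alpha v$, for all $v=\sigma u$, $\sigma\in G$, and all $\alpha\in R_+$. By (\ref{carre}), $\cE=2|Z|^2$. For each such $v$, equation (\ref{lap}) and the product rule give
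\[
\Delta v=2\sum_{\alpha\in R_+}\frac{\sqrt{\kappa(\alpha)}\,q_\alpha v-\kappa(\alpha)\,\partial_\alpha v}{\langle\alpha,x\rangle},
\qquad
\Delta(q_\alpha v)=\frac{\sqrt{\kappa(\alpha)}\,\big(\Delta v-\Delta(\sigma_\alpha v)\big)-2\partial_\alpha(q_\alpha v)}{\langle\alpha,x\rangle}.
\]
On $K\times(0,\infty)$ the first formula shows that $|\nabla v|+|\Delta v|\le c|Z|$. Differentiate the first formula once, and note in the second that $\sigma_\alpha v$ is again one of the functions $\sigma u$. We obtain $|\Delta Z|\le M(|Z|+|\nabla Z|)$ on $K\times(0,\infty)$ for some constant $M$. Therefore
\[
\Delta|Z|^2=2|\nabla Z|^2+2\langle Z,\Delta Z\rangle\ge-(2M+M^2/2)|Z|^2\ge-(M+1)^2|Z|^2 .
\]
We now use the familiar device of adding a variable: $e^{(M+1)s}|Z(x,y)|^2$ is subharmonic in $(x,y,s)$. Its value at $(z,0)$ is at most its mean over the ball of radius $r$ about that point. This ball lies in $\BB(z,r)\times(-r,r)$, so $|Z(z)|^2\le c\,r^{-d-1}\iint_{\BB(z,r)}|Z|^2$.
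\end{proof}

\section{The proof of Theorem \ref{thmA}}

Since $E$ is $G$-invariant, for almost every $x\in E$ the function $u$ is non-tangentially bounded at every point of the orbit of $x$. Then $U$ is non-tangentially bounded at $x$. So almost every point of $E$ lies, for some positive integer $N$, in the compact set
\[
F=\{x:\ |x|\le N,\ \dist(x,\cW)\ge5a,\ U\le N\text{ on }\Gamma_{2a}^{2a}(x)\},\qquad a=1/N .
\]
By Propositions \ref{aperture} and \ref{compare}, it is enough to show that $I_{a,a}<\infty$ almost everywhere on $F$. Assume $F\neq\emptyset$ and let $\rho(t)=\dist(t,F)$. In view of (\ref{fubini}), we need only prove
\begin{equation}\label{saw}
\iint_{\rho(t)<ay,\ y<a}y\,\cE\,dt\,dy<\infty .
\end{equation}

Let $\theta$ be the continuous function that equals $1$ on $[0,1]$, is linear on $[1,2]$, and vanishes on $[2,\infty)$. For $0<\epsilon<a$ define
\[
\eta(t,y)=\theta\Big(\frac{\rho(t)}{ay}\Big)\,\theta\Big(\frac ya\Big)\,\theta\Big(\frac\epsilon y\Big).
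\]
This is a Lipschitz function with compact support in $\RR^{d+1}_+$. On its support $U\le N$ and $\rho\le4a^2\le4a$, so $W_\kappa\asymp1$ there. Here and below the constants do not depend on $\epsilon$.

We have $|\nabla\eta|\le c/y$, and $\nabla\eta(t,y)=0$ unless $y$ lies in one of the intervals $[\rho(t)/(2a),\rho(t)/a]$, $[a,2a]$, $[\epsilon/2,\epsilon]$. Each of them has measure at most $\log2$ for $dy/y$, and $t$ stays in a bounded set. Hence
\[
\iint\big(|\nabla\eta|+y|\nabla\eta|^2\big)\,d\omega_\kappa\,dy\le c .
\]
Let $J=\iint y\eta^2\cE\,d\omega_\kappa\,dy$, which is finite. By (\ref{div}), two integrations by parts and the Cauchy--Schwarz inequality,
\begin{align*}
J&=-\iint\big(\eta^2\partial_yU+2y\eta\langle\nabla\eta,\nabla U\rangle\big)\,d\omega_\kappa\,dy\\
&=2\iint\big(U\eta\,\partial_y\eta-y\eta\langle\nabla\eta,\nabla U\rangle\big)\,d\omega_\kappa\,dy\ \le\ c+cJ^{1/2}.
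\end{align*}
Thus $J\le c$. Since $\eta=1$ where $\rho(t)<ay$ and $\epsilon<y<a$, letting $\epsilon\to0$ gives (\ref{saw}). \qed

\section{The proof of Theorem \ref{thmB}}

We deduce Theorem \ref{thmB} from a statement about an arbitrary real function $f\in C^2(\RR^{d+1}_+)$. For $k=0,1,2,\dots$ put
\[
m_k(x,a)=\sup\big\{y\,(|\nabla f|+|\Delta f|)(t,y):\ (t,y)\in\Gamma_a(x),\ 2^{-k-1}\le y\le2^{-k}\big\}.
\]

\begin{theorem}\label{euclid}
Let $X$ be the set of $x\in\RR^d$ such that $\sum_km_k(x,a)^2<\infty$ for every $a>0$. Then $f$ has a finite non-tangential limit at almost every point of $X$.
\end{theorem}

By a cube we mean a half-open dyadic cube $Q\subset\RR^d$ of side $\ell(Q)\le1$. Set
\[
\widehat Q=\overline Q\times[\ell(Q)/2,\ell(Q)],\qquad \beta_Q=\max_{\widehat Q}\,y\,(|\nabla f|+|\Delta f|).
\]
The oscillation of $f$ on $\widehat Q$ is at most $\gamma\beta_Q$, where $\gamma=2\sqrt{d+1}$.

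\begin{lemma}\label{stop}
Let $P$ be a cube, $z_P$ the centre of $\widehat P$, and $0<\gamma\delta\le\lambda$. Let $Y_P$ be the set of $x\in P$ such that
\[
\sum_{Q:\ x\in Q\subseteq P}\beta_Q^2\le\delta^2\qquad\text{and}\qquad\sup_{0<y\le\ell(P)}|f(x,y)-f(z_P)|>2\lambda .
\]
Then $|Y_P|\le c\,(\delta/\lambda)|P|$, where $c$ depends only on $d$.
\end{lemma}

\begin{proof}
Put $v=f-f(z_P)$. We may assume $Y_P\neq\emptyset$. Then $\beta_P\le\delta$, so $|v|\le\gamma\delta\le\lambda$ on $\widehat P$. Fix $n$ with $2^{-n}<\ell(P)$. Subdivide $P$ dyadically, and stop at a cube $Q$ as soon as one of the following holds:
\[
\text{(a)}\ \sum_{Q':\ Q\subseteq Q'\subseteq P}\beta_{Q'}^2>\delta^2,\qquad
\text{(b)}\ \max_{\widehat Q}|v|>2\lambda,\qquad
\text{(c)}\ \ell(Q)=2^{-n}.
\]
The stopping cubes $Q_j$ form a finite partition of $P$, and $P$ is not one of them. Let $\mathcal F$ be the family of cubes that were subdivided, and let $\Omega=\bigcup_{Q\in\mathcal F}\widehat Q$.

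Up to boundaries, $\Omega$ is the box $P\times(0,\ell(P))$ with the boxes $Q_j\times(0,\ell(Q_j))$ removed. So $\Omega$ has volume at most $|P|$, and $\partial\Omega$ has area at most
\[
2(d+1)\Big(|P|+\sum_j|Q_j|\Big)=4(d+1)|P| .
\]
No cube of $\mathcal F$ satisfies (a) or (b). Hence $\sum_{Q\in\mathcal F}\beta_Q^2\chi_Q\le\delta^2$, and on $\Omega$ we have $|v|\le2\lambda$ and $y(|\nabla v|+|\Delta v|)\le\delta$. Moreover
\[
\iint_\Omega y|\nabla v|^2\,dx\,dy\le\sum_{Q\in\mathcal F}\beta_Q^2|Q|\le\delta^2|P| .
\]
Apply Green's formula to $v^2$ and $y$ on $\Omega$, which is a finite union of boxes. The outward normal derivative $\partial_{\mathbf n}y$ is $1$ on the top face, $-1$ on the faces $Q_j\times\{\ell(Q_j)\}$, and $0$ on the vertical faces. With the bounds above we get
\begin{align}
\sum_j\int_{Q_j}v(x,\ell(Q_j))^2\,dx
&=\int_Pv(x,\ell(P))^2\,dx+2\iint_\Omega y\big(|\nabla v|^2+v\Delta v\big)-2\int_{\partial\Omega}y\,v\,\partial_{\mathbf n}v\nonumber\\
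&\le\big(\gamma^2\delta^2+2\delta^2+4\lambda\delta+16(d+1)\lambda\delta\big)|P|\ \le\ c\,\lambda\delta|P| .\label{green}
\end{align}

Suppose that $x\in Y_P\cap Q_j$ and that $|v(x,y)|>2\lambda$ for some $y\in[2^{-n},\ell(P)]$. Then $(x,y)\notin\Omega$, so $\ell(Q_j)>y\ge2^{-n}$ and (c) fails for $Q_j$. Condition (a) fails because $x\in Y_P$. Thus $Q_j$ satisfies (b), and $\beta_{Q_j}\le\delta$. By the oscillation bound, $|v|>\lambda$ on all of $\widehat{Q_j}$, and in particular at $(x,\ell(Q_j))$. By (\ref{green}), the set of all such $x$ has measure at most $c(\delta/\lambda)|P|$. As $n\to\infty$ this set increases to $Y_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
If $x\in Q$ and $\ell(Q)=2^{-k}$, then $\beta_Q\le m_k(x,3\sqrt d)$. So $\sum_{Q\ni x}\beta_Q^2<\infty$ for $x\in X$. For $\lambda>0$ let
\[
X_\lambda=\Big\{x\in X:\ \limsup_{y,y'\to0+}|f(x,y)-f(x,y')|>4\lambda\Big\},
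\]
and take any $\delta\in(0,\lambda/\gamma]$. Each $x\in X_\lambda$ belongs to $Y_P$ for all sufficiently small cubes $P$ containing it. For a cube $Q_0$ of side $1$, Fatou's lemma and Lemma \ref{stop} therefore give
\[
|X_\lambda\cap Q_0|\le\liminf_{k\to\infty}\sum_{P\subseteq Q_0,\ \ell(P)=2^{-k}}|Y_P|\le c\,\delta/\lambda .
\]
Letting $\delta\to0$ shows that $|X_\lambda|=0$. Taking $\lambda=1,\frac12,\frac13,\dots$, we see that $f(x,y)$ has a finite limit as $y\to0+$ for almost every $x\in X$.

Finally, for $(t,y)\in\Gamma_a(x)$ with $2^{-k-1}\le y\le2^{-k}$ we have $|f(t,y)-f(x,y)|\le a\,m_k(x,a)$. This tends to $0$ as $k\to\infty$ when $x\in X$, so the limit is non-tangential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $E$ is $G$-invariant, almost every $x\in E$ lies outside $\cW$ and satisfies $(S_{3a,h}u)(\sigma(x))<\infty$ for all $\sigma\in G$, once $a$ and $h$ are small enough. By Propositions \ref{compare} and \ref{aperture}, almost every $x\in E\setminus\cW$ then satisfies $I_{b,1}(x)<\infty$ for all $b>0$.

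Fix such an $x$, an aperture $a$, and a closed ball $K$ about $x$ that misses $\cW$. Take $f=u$, and let
\[
T_k=\Gamma_{2a+1}(x)\cap\{2^{-k-2}<y<2^{-k+1}\}.
\]
If $z=(t,y)\in\Gamma_a(x)$ and $2^{-k-1}\le y\le2^{-k}$, then $\BB(z,y/2)\subset T_k$. For large $k$ we have $\overline{T_k}\subset K\times(0,1)$, and Proposition \ref{submean} with $r=y/2$ gives
\[
m_k(x,a)^2\le c\iint_{T_k}\cE\,y^{1-d}\,dt\,dy .
\]
No point lies in more than three of the sets $T_k$, and $I_{2a+1,1}(x)<\infty$. Hence $\sum_km_k(x,a)^2<\infty$. Thus almost every point of $E$ belongs to $X$, and Theorem \ref{euclid} completes the proof.
\end{proof}

\end{document}
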